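\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\del}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}

\title{The shear viscosity of flowing holographic superfluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the viscosities of $s$-wave holographic superfluids in which the superfluid moves relative to the normal fluid. The backreaction is kept in full, and the temperature, the superflow and the matter couplings are arbitrary. For shear transverse to the flow, $\eta/s$ remains $1/(4\pi)$. For shear in a plane containing the flow, it is a ratio of horizon metric components, and we prove that it lies strictly below $1/(4\pi)$ for every nonzero superflow. The viscosity bound therefore fails in Einstein gravity without any source that breaks rotations or translations. The universal value survives in a sum rule. We also obtain horizon formulas for all fourteen first-order dissipative coefficients of the flowing superfluid.
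\end{abstract}

\section{Introduction}

The equilibrium states of a superfluid are labeled by the temperature $T$, the chemical potential $\mu$, and the superflow $\zeta$, which measures the motion of the superfluid relative to the normal fluid. Holographic superfluids \cite{Gubser,HHH} with $\zeta\neq0$ were first constructed in the probe limit \cite{HKS,BMS}, and later with backreaction \cite{SW,ABKP1}. Their dissipative properties are hard to obtain analytically. The geometry is anisotropic and not static, and the metric perturbations mix with the matter perturbations.

At $\zeta=0$, Natsuume and Ohta \cite{NO} showed that a large class of $s$-wave superfluids has the universal shear viscosity
\begin{equation}
\frac{\eta}{s}=\frac{1}{4\pi},
\label{univ}
\end{equation}
which Kovtun, Son and Starinets (KSS) had proposed as a lower bound \cite{KSS}. Later work went in two directions.
\begin{enumerate}
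\item The $p$-wave and $(p+ip)$-wave cases left open in Ref.~\cite{NO} turned out to be non-universal, with $\eta/s$ above $1/(4\pi)$ \cite{EKZ,BO,GR,BCELS}. Values below $1/(4\pi)$ were found for static branes whose isotropy is broken by a source \cite{RS,JST}. This contrast between spontaneous and explicit breaking is discussed in Ref.~\cite{BCELS}.

\item For the $s$-wave case, Donos and Kailidis \cite{DK} expressed all five first-order coefficients at $\zeta=0$ in terms of horizon data. At $\zeta\neq0$ there are fourteen coefficients, or ten in a conformal theory \cite{BBM,BBMY}. Holographic results for them come from expansions near the critical point of a special model \cite{BBM,HLSY}, and from a numerical computation of the collinear coefficients in one model \cite{AGMS}. We know of no general formula or inequality at finite superflow.
\end{enumerate}

Here we treat the $s$-wave models of Ref.~\cite{NO} at arbitrary superflow, in $d\geq3$ boundary spacetime dimensions. Let the flow point along $x_1$. We find the following.
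\begin{enumerate}
\item[(i)] The transverse viscosity $\eta^{2323}$, which exists for $d\geq4$, obeys \eqref{univ}. The viscosity $\eta^{1212}$ is given by the horizon formula \eqref{eta}, and
\begin{equation}
\frac{\eta^{1212}}{s}<\frac{1}{4\pi}\qquad\text{whenever }\zeta\neq0 .
\label{main}
\end{equation}
A superflow is only a winding of the phase of the condensate. So this violation of the KSS bound occurs in a state of the undeformed theory.

\item[(ii)] Let $\nu$ be the coefficient that couples this shear to the transverse current, and let $n_n$ be the normal charge density. In every model of the class,
\begin{equation}
\eta^{1212}+\Big(1+\frac{\mu n_n}{sT}\Big)\zeta\,\nu=\frac{s}{4\pi}.
\label{sumrule}
\end{equation}
This is the extension of \eqref{univ} to flowing states.

\item[(iii)] All fourteen dissipative coefficients are fixed by thermodynamics and by the horizon data of the equilibrium solutions. They are given in \eqref{eta23}, \eqref{eta}--\eqref{sigma} and \eqref{scalar}.
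\end{enumerate}

Several of our tools are borrowed. The Kaluza--Klein treatment of shear perturbations, and a horizon ratio of the form \eqref{eta} for static branes, appear in Refs.~\cite{RS,JST}. Conserved fluxes and static solutions generated by large diffeomorphisms are used in Ref.~\cite{DK}. Eling and Oz \cite{EO} extracted a transport coefficient from the focusing equation. The new points are the treatment of non-static flowing branes, the proof of \eqref{main}, the sum rule, and the complete set of coefficients.

Section~\ref{sec:flow} describes the backgrounds and derives (i) and (ii) from the Kubo formula. Section~\ref{sec:all} derives (iii), and recovers the formulas of Sec.~\ref{sec:flow} by an independent method. Section~\ref{sec:disc} discusses the size of the violation and the behavior near the phase transition. The equations of motion are derived in the Appendix.

\section{The $s$-wave superfluids with superflow}\label{sec:flow}

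\subsection{Background}

We use the action of Ref.~\cite{NO},
\begin{equation}
S=\frac{1}{16\pi G}\int d^{d+1}x\sqrt{-g}\Big[R-2\Lambda-\frac14K_1F^2-K_2|\nabla\Psi-iqA\Psi|^2-V\Big],
\end{equation}
where $K_1>0$, $K_2>0$ and $V$ are smooth functions of $|\Psi|^2$. Write $\Psi=\psi e^{i\vartheta}$, $B=d\vartheta/q-A$ and $H=dB$. The Lagrangian becomes
\begin{equation}
R-U-\frac12\cG_{IJ}\,\del\varphi^I\!\cdot\del\varphi^J-\frac14ZH^2-\frac12m^2B^2 ,
\label{L}
\end{equation}
with a single scalar $\varphi=\psi$ and
\[
\cG=2K_2,\qquad Z=K_1,\qquad m^2=2q^2K_2\psi^2,\qquad U=V+2\Lambda .
\]
We also allow neutral scalars among the $\varphi^I$, with $\cG_{IJ}$ positive definite. Constant sources for them break conformal invariance. The background has no source for $\Psi$.

A homogeneous flowing state is described by
\begin{align}
ds^2&=d\rho^2-f\,(dt-\Omega\,dx_1)^2+a^2dx_1^2+b^2\sum_{k=2}^{d-1}dx_k^2,\label{metric}\\
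B&=-\Phi\,(dt-\Omega\,dx_1)+w\,dx_1,
\end{align}
where all functions, including $\varphi^I$, depend only on $\rho$. Any smooth Lorentzian metric in the $(t,x_1)$ plane takes this form where $f=-g_{tt}>0$. We show below that $f>0$ everywhere outside the horizon.

The horizon lies at $\rho=0$ and is generated by $\del_t$, so the normal fluid is at rest. Regularity requires $f=\kappa^2\rho^2+O(\rho^4)$ and $\Phi=O(\rho^2)$. The other functions equal their horizon values, denoted by a subscript $h$, up to $O(\rho^2)$. Then
\begin{equation}
T=\frac{\kappa}{2\pi},\qquad s=\frac{\sqrt h}{4G},\qquad \sqrt h:=a_hb_h^{d-2}.
\end{equation}
At the AdS boundary, $\rho\to\infty$, we impose
\begin{equation}
f/b^2\to1,\qquad a^2/b^2\to1,\qquad \Omega\to0,\qquad \Phi\to\mu,\qquad w\to\zeta .
\end{equation}
We take $\mu\neq0$. Our results hold for every solution with these properties.

Define $D=\sqrt{-g}=\sqrt f\,a\,b^{d-2}$ and the fluxes
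\begin{equation}
Q=\frac{DZ\,\Phi'}{f},\qquad j=\frac{DZ\,(w'+\Phi\Omega')}{a^2},
\label{fluxes}
\end{equation}
where a prime is $d/d\rho$. At the horizon, $Q$ is finite and $j$ vanishes. Their boundary values give the charge density $n$ and the superfluid density $n_s$ of the two-fluid model \cite{SW}:
\begin{equation}
Q(\infty)=16\pi G\,n,\qquad j(\infty)=16\pi G\,\frac{n_s\zeta}{\mu},\qquad n_n:=n-n_s .
\end{equation}
The following equations are derived in Appendix~\ref{app:bg}, with $C_0:=16\pi G\,sT$:
\begin{align}
j'&=\frac{Dm^2w}{a^2},\qquad Q'=\frac{Dm^2\Phi}{f}-j\Omega',\label{maxwell}\\
D\Omega'&=\frac{a^2j\Phi}{f},\label{Om}\\
D\Big(\ln\frac{a^2}{b^2}\Big)'&=-jw,\label{aniso}\\
D\Big(\ln\frac{f}{b^2}\Big)'&=C_0+Q\Phi,\label{red}\\
Qw-D\Omega'&=C_0\,(\Omega+\Omega_*).\label{key}
\end{align}
Evaluating \eqref{key} at the boundary and at the horizon gives two expressions for the constant $\Omega_*$:
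\begin{equation}
\Omega_*=\frac{n_n\zeta}{sT}=\frac{Q_hw_h}{C_0}-\Omega_h .
\label{Omstar}
\end{equation}

\subsection{The anisotropy of the horizon}\label{sec:mono}

By \eqref{aniso}, the anisotropy is controlled by the sign of $jw$. This sign is not evident. Equations \eqref{fluxes} and \eqref{Om} give
\begin{equation}
w'=\frac{a^2}{D}\Big(\frac1Z-\frac{\Phi^2}{f}\Big)j,
\label{wprime}
\end{equation}
and the bracket can be negative, so no maximum principle applies directly. The first integral \eqref{key} resolves this.

\medskip
\noindent\emph{For every solution with $\Psi\not\equiv0$ and $\zeta\neq0$, one has $f>0$ and $jw>0$ for all $\rho>0$. Moreover, $n_s/\mu>0$ and $n_n/\mu>0$.}
\medskip

To prove this, regard the equations for $\psi$, for $(w,j)$ and for $(\Phi,Q)$ as three homogeneous linear systems whose coefficients are fixed by the solution. In each system, a regular solution is determined by one horizon value, namely $\psi_h$, $w_h$ or $Q_h$. None of these can vanish, since that would give $\Psi\equiv0$, $\zeta=0$ or $\mu=0$, respectively.\footnote{If $w_h=0$ or $Q_h=0$, then \eqref{maxwell} gives $Q\Phi\geq0$. So $f$ stays positive by \eqref{red}, and the linear systems apply all the way to the boundary.} In particular, $m_h^2>0$. By charge conjugation and the reflection of $x_1$, we may take $Q_h>0$ and $w_h>0$.

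Let $(0,\rho_1)$ be the largest interval on which $f$, $Q$ and $w$ are all positive. On this interval, $\Phi>0$ by \eqref{fluxes} and $j>0$ by \eqref{maxwell}. Hence $\Omega'>0$ by \eqref{Om}. Equations \eqref{key} and \eqref{Omstar} now give
\begin{equation}
Qw=Q_hw_h+C_0(\Omega-\Omega_h)+D\Omega'>Q_hw_h>0 .
\label{Qw}
\end{equation}
Suppose that $\rho_1$ is finite. By \eqref{red}, $f/b^2$ is increasing, so $f(\rho_1)>0$. Then $Q$ and $w$ are finite at $\rho_1$, and by \eqref{Qw} neither vanishes there. This contradicts the definition of $\rho_1$. Thus $\rho_1=\infty$, and $jw>0$ everywhere.

It also follows that $\mu$, $\zeta$ and $j(\infty)$ are positive, so $n_s>0$. Since $\Omega$ increases to zero, $\Omega_h<0$, and \eqref{Omstar} gives $n_n>0$. This completes the proof.

Therefore $a/b$ decreases strictly from the horizon to the boundary, and
\begin{equation}
\frac{b_h^2}{a_h^2}=\exp\Big(-\int_0^\infty\frac{jw}{D}\,d\rho\Big)<1 .
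\label{ratio}
\end{equation}

\subsection{$\eta/s$}\label{sec:kubo}

As in Ref.~\cite{NO}, the viscosities are defined by the Kubo formula
\begin{equation}
\eta^{ijkl}=-\lim_{\omega\to0}\frac1\omega\,{\rm Im}\,G_R^{ijkl}(\omega,\vec0),
\end{equation}
and $G_R$ is obtained from the on-shell action of ingoing perturbations \cite{SS}. The boundary counterterms are real and local, so they do not affect the imaginary parts below.

\subsubsection{$\eta^{2323}$ (for $d\geq4$)}

The tensor mode $\phi=h^2{}_3$ is still a minimally coupled massless scalar:
\[
(D\phi')'=\omega^2Dg^{tt}\phi .
\]
The flux ${\rm Im}(\phi^*D\phi')$ is independent of $\rho$. At the boundary it equals $16\pi G\,{\rm Im}\,G_R\,|\phi(\infty)|^2$. For an ingoing solution, $\phi\simeq\phi_h\rho^{-i\omega/\kappa}$, it equals $-\omega\sqrt h\,|\phi_h|^2$. As $\omega\to0$ the solution becomes constant, so
\begin{equation}
\eta^{2323}=\frac{s}{4\pi}.
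\label{eta23}
\end{equation}

\subsubsection{$\eta^{1212}$}

The perturbation $h_{12}$ mixes with $h_{t2}$ and $\delta B_2$. We introduce all three through
\begin{equation}
b^2dx_2^2\to b^2(dx_2+\cA_tdt+\cA_1dx_1)^2,\qquad B\to B+\chi\,(dx_2+\cA_tdt+\cA_1dx_1),
\label{KK}
\end{equation}
with time dependence $e^{-i\omega t}$. A constraint eliminates $\cA_t$ (Appendix~\ref{app:pert}), and one is left with
\begin{equation}
\begin{aligned}
\cA_1'&=\frac{g_{11}}{Db^2}\,\Pi-\frac{ZB_1'}{b^2}\,\chi, &\qquad \Pi'&=-\frac{\omega^2Db^2}{fa^2}\,\cA_1,\\
\chi'&=\frac{b^2}{DZ}\,P, & P'&=\frac{ZB_1'}{b^2}\,\Pi+W\chi .
\end{aligned}
\label{system}
\end{equation}
Here $B_1=w+\Omega\Phi$ and
\[
W=\frac{1}{b^2}\Big[Dm^2+\frac{fQ^2-a^2j^2}{D}+\omega^2DZg^{tt}\Big].
\]
The boundary values $\gamma:=\cA_1(\infty)$ and $\xi_2:=\chi(\infty)$ are the sources for $T^{12}$ and $-J^2$. Let $G_R$ now denote the $2\times2$ matrix of their Green functions. We define $\nu$ and $\sigma_\perp$ by
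\begin{equation}
-\lim_{\omega\to0}\frac1\omega\,{\rm Im}\Big[(\gamma^*,\xi_2^*)\,G_R\binom{\gamma}{\xi_2}\Big]
=\eta^{1212}|\gamma|^2+2\nu\,{\rm Re}(\gamma^*\xi_2)+\sigma_\perp|\xi_2|^2 .
\label{def}
\end{equation}

By \eqref{system}, the flux ${\rm Im}(\cA_1^*\Pi+\chi^*P)$ is independent of $\rho$. At the boundary it is $16\pi G$ times the imaginary part appearing in \eqref{def}. Near the horizon, an ingoing solution behaves as
\[
(\cA_1,\chi)\simeq(\cA_h,\chi_h)\,\rho^{-i\omega/\kappa},\qquad
\Pi\simeq-i\omega\sqrt h\,\frac{b_h^2}{a_h^2}\,\cA_1,\qquad
P\simeq-i\omega\sqrt h\,\frac{Z_h}{b_h^2}\,\chi .
\]
Hence \eqref{def} equals
\begin{equation}
\frac{s}{4\pi}\Big[\frac{b_h^2}{a_h^2}|\cA_h|^2+\frac{Z_h}{b_h^2}|\chi_h|^2\Big]_{\omega\to0}.
\label{horflux}
\end{equation}

It remains to express $(\cA_h,\chi_h)$ through the sources. For fixed $(\cA_h,\chi_h)$, the ingoing solution depends continuously on $\omega$. At $\omega=0$ it becomes a regular static solution with $\Pi=0$. These static solutions form a two-dimensional space, and we can write down a basis.

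The first solution is generated by $x_2\to x_2+\epsilon x_1$:
\begin{equation}
\cA_1=1,\qquad\chi=0 .
\label{S1}
\end{equation}
The second is generated by $x_1\to x_1+\epsilon x_2$ together with $t\to t-\epsilon\,\Omega_*x_2$:
\begin{equation}
\cA_1=\frac{a^2-f\Omega(\Omega+\Omega_*)}{b^2},\qquad
\cA_t=\frac{f(\Omega+\Omega_*)}{b^2},\qquad
\chi=w+(\Omega+\Omega_*)\Phi .
\label{S2}
\end{equation}
The shift of $t$ is needed to satisfy the constraint, which for this solution is precisely \eqref{key} (Appendix~\ref{app:pert}). At the horizon, \eqref{S2} has $(\cA_1,\chi)=(a_h^2/b_h^2,\,w_h)$. At the boundary it has $(\cA_1,\chi)=(1,\,\zeta/\lambda)$, where
\begin{equation}
\lambda:=\frac{sT}{sT+\mu n_n}.
\end{equation}
By Sec.~\ref{sec:mono}, $0<\lambda<1$, so the boundary values of \eqref{S1} and \eqref{S2} are linearly independent. No regular static solution is normalizable, and the limit $\omega\to0$ at fixed sources is smooth. It gives
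\begin{equation}
\cA_h=\gamma+\Big(\frac{a_h^2}{b_h^2}-1\Big)\frac{\lambda\xi_2}{\zeta},\qquad
\chi_h=w_h\,\frac{\lambda\xi_2}{\zeta}.
\end{equation}
Inserting this into \eqref{horflux}, we obtain
\begin{align}
\eta^{1212}&=\frac{s}{4\pi}\,\frac{b_h^2}{a_h^2},\label{eta}\\
\nu&=\frac{s}{4\pi}\,\frac{\lambda}{\zeta}\Big(1-\frac{b_h^2}{a_h^2}\Big),\label{nu}\\
\sigma_\perp&=\frac{s}{4\pi}\,\frac{\lambda^2}{\zeta^2}\Big[\frac{(a_h^2-b_h^2)^2}{a_h^2b_h^2}+\frac{Z_hw_h^2}{b_h^2}\Big].\label{sigma}
\end{align}
Equations \eqref{eta} and \eqref{ratio} prove the inequality \eqref{main}. Eliminating $b_h/a_h$ between \eqref{eta} and \eqref{nu} proves the sum rule \eqref{sumrule}. As $\zeta\to0$, \eqref{eta} reduces to the result of Ref.~\cite{NO}.

\section{The remaining dissipative coefficients}\label{sec:all}

\subsection{Hydrodynamics}

We follow the conventions of Ref.~\cite{AGMS}. Let $u^\mu$ be the normal velocity and $\Delta_{\mu\nu}=g_{\mu\nu}+u_\mu u_\nu$. The boundary value of $B$ is $\xi_\mu=\mu u_\mu+\zeta_\mu$, with $u\cdot\zeta=0$. At ideal order,
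\begin{equation}
T^{\mu\nu}=(sT+\mu n_n)u^\mu u^\nu+p\,g^{\mu\nu}+\frac{n_s}{\mu}\xi^\mu\xi^\nu,\qquad
J^\mu=n_nu^\mu+\frac{n_s}{\mu}\xi^\mu .
\end{equation}
A small source for the phase of the condensate injects charge at a rate $K$:
\begin{equation}
\nabla_\mu J^\mu=K,\qquad \nabla_\mu T^{\mu\nu}=F^{\nu\mu}J_\mu+K\xi^\nu .
\label{ward}
\end{equation}

We use the following classification \cite{BBM,BBMY,AGMS}. With parity and time-reversal invariance, the first-order constitutive relations in the Landau frame are given by a symmetric matrix acting on the forces
\begin{equation}
\begin{gathered}
\Theta_{\mu\nu}=\Delta_\mu^\alpha\Delta_\nu^\beta\nabla_{(\alpha}u_{\beta)},\qquad
V_\mu=F_{\mu\nu}u^\nu-T\Delta_\mu^\nu\del_\nu\frac\mu T,\\
\cK=K-T\Delta^{\mu\nu}\nabla_\mu\frac{n_s\zeta_\nu}{\mu T}.
\end{gathered}
\end{equation}
The quadratic form of this matrix is the dissipated power $\cD=T\nabla_\mu S^\mu$. It splits according to the rotations that fix $\zeta_\mu$. The tensor sector, absent for $d=3$, has one coefficient. The vector sector $(\Theta_{1k},V_k)$ has three. The scalar sector $(\Theta,\Theta_{11},V_1,\cK)$, where $\Theta=\Theta^\mu{}_\mu$, has ten. Finding all fourteen coefficients thus amounts to finding $\cD$.

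Homogeneous sources suffice for this. Perturb the state at rest by $g_{ij}(t)$, $A_i(t)$ and $K(t)$. To linear order in their amplitude,
\begin{equation}
\Theta_{ij}=\tfrac12\dot g_{ij},\qquad V_i=\dot\xi_i,\qquad \cK=K,
\end{equation}
so every force can be prescribed freely.

\subsection{Dissipation at the horizon}

Let the forces act only during a finite time interval. The initial and final states are equilibria, so the entropy produced is the increase of the horizon area divided by $4G$.

Let $k=d/d\tau$ generate the horizon, with $k=\del_t$ in the background and $k\cdot\nabla k=\kappa k$. In this subsection a dot denotes $d/d\tau$. Since the $\del_i$ remain Killing vectors, $h_{ij}=g(\del_i,\del_j)$ and $B_i=B(\del_i)$ are well-defined functions of $\tau$ on the horizon. The expansion $\theta=d\ln\sqrt{\det h}/d\tau$ obeys the focusing equation
\begin{equation}
\dot\theta=\kappa\theta-\frac14{\rm tr}(h^{-1}\dot h)^2-R_{MN}k^Mk^N .
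\label{ray}
\end{equation}
The Einstein equation for \eqref{L} gives
\begin{equation}
R_{MN}k^Mk^N=\frac12\Big[Zh^{ij}\dot B_i\dot B_j+\cG_{IJ}\dot\varphi^I\dot\varphi^J+m^2(k\cdot B)^2\Big].
\end{equation}

The last two terms of \eqref{ray} are of second order in the amplitude. At first order $\dot\theta=\kappa\theta$, and $\theta$ vanishes at late times, so $\theta=0$ at this order.

Next, let $\cE$ be $Z$ times the normal electric field on the horizon. In equilibrium $\cE=Q_h/\sqrt h$. The Gauss law reads
\[
\frac{d}{d\tau}\big(\sqrt{\det h}\,\cE\big)=\pm\sqrt{\det h}\;m^2\,k\cdot B,
\]
so $m^2\,k\cdot B=\pm\dot\cE$ at first order. Integrating \eqref{ray} at second order and using $T=\kappa/2\pi$, we find that $T$ times the entropy produced is the time integral of
\begin{equation}
\cD=\frac{s}{4\pi}\Big[\frac12{\rm tr}(h^{-1}\dot h)^2+Z_hh^{ij}\dot B_i\dot B_j+\cG_{IJ}\dot\varphi_h^I\dot\varphi_h^J+\frac{\dot\cE^2}{m_h^2}\Big].
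\label{master}
\end{equation}

We now let the forces vary slowly. We assume, as in any fluid/gravity computation \cite{BHMR,BBM}, that the derivative expansion applies. At leading order the bulk solution is then an equilibrium solution whose parameters obey the ideal equations.\footnote{For the tensor and vector sectors, Sec.~\ref{sec:kubo} did not need this assumption.} Every term in \eqref{master} already contains two time derivatives, so the leading order is enough. It turns \eqref{master} into a quadratic form in the instantaneous forces. The time integral of this form equals that of the hydrodynamic $\cD$ for arbitrary force profiles. Hence the two forms coincide.

\subsection{The fourteen coefficients}

In a general equilibrium state, covariance fixes the horizon data to be
\begin{equation}
h_{\mu\nu}=b_h^2\Delta_{\mu\nu}+(a_h^2-b_h^2)\frac{\zeta_\mu\zeta_\nu}{\zeta^2},\qquad
B_\mu=w_h\frac{\zeta_\mu}{\zeta}.
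\label{cov}
\end{equation}
Here $a_h,b_h,w_h$, as well as $\varphi_h^I$ and $\cE$, are functions of $(s,n,\zeta)$.

To find how the state evolves, note that
\[
T^t{}_i-\xi_iJ^t=u^t\,(sTu_i-n_n\zeta_i).
\]
For homogeneous sources, \eqref{ward} therefore gives
\begin{equation}
\begin{gathered}
\del_t(\sqrt g\,s u^t)=0,\qquad \del_t(\sqrt g\,J^t)=\sqrt g\,\cK,\\
\del_t\big[\sqrt g\,u^t(sTu_i-n_n\zeta_i)\big]=0,\qquad \del_t(\mu u_i+\zeta_i)=V_i ,
\end{gathered}
\label{ideal}
\end{equation}
where $g=\det g_{ij}$.

\subsubsection{Tensor and vector sectors}

In the tensor sector $\dot h_{23}=2b_h^2\Theta_{23}$, and \eqref{master} reproduces \eqref{eta23}. For $k\geq2$, the second line of \eqref{ideal} gives $\dot\zeta_k=\lambda V_k$. Then \eqref{cov} yields
\[
\dot h_{1k}=2b_h^2\Theta_{1k}+(a_h^2-b_h^2)\frac{\lambda V_k}{\zeta},\qquad
\dot B_k=w_h\frac{\lambda V_k}{\zeta}.
\]
For each $k$, \eqref{master} becomes
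\[
\eta^{1212}(2\Theta_{1k})^2+2\nu(2\Theta_{1k})V_k+\sigma_\perp V_k^2,
\]
with exactly the coefficients \eqref{eta}--\eqref{sigma}. The factor $\lambda$ comes here from momentum conservation on the boundary, whereas in Sec.~\ref{sec:kubo} it came from the bulk first integral \eqref{key}. The agreement checks both computations.

\subsubsection{Scalar sector}

Let $u=u^1$, and regard $\cP=n_n\zeta$ as a function of $(s,n,\zeta)$. To linear order, $J^t=n+(n_s\zeta/\mu)u$ and $\zeta_1=\zeta\sqrt{g_{11}}$. Equations \eqref{ideal} become
\begin{equation}
\dot s=-s\Theta,\qquad
\dot n=\cK-n\Theta-\frac{n_s\zeta}{\mu}\dot u,\qquad
\dot\zeta=V_1-\zeta\Theta_{11}-\mu\dot u,
\label{rates}
\end{equation}
together with $sT\dot u-\dot\cP=\cP(\Theta+\Theta_{11})$. The last equation is solved by
\begin{equation}
\dot u=\frac{\cP(\Theta+\Theta_{11})-s\Theta\,\del_s\cP+(\cK-n\Theta)\,\del_n\cP+(V_1-\zeta\Theta_{11})\,\del_\zeta\cP}{\chi_u},
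\label{udot}
\end{equation}
where
\[
\chi_u=sT+\mu\,\del_\zeta\cP+\frac{n_s\zeta}{\mu}\,\del_n\cP .
\]
This is the momentum susceptibility at fixed $s$, $J^t$ and $\xi_1$, which is positive in a thermodynamically stable state. For any equilibrium quantity $O(s,n,\zeta)$, the rate
\[
\dot O=\dot s\,\del_sO+\dot n\,\del_nO+\dot\zeta\,\del_\zeta O
\]
is now an explicit linear function of the four scalar forces.

From \eqref{cov}, $h_{11}=a_h^2g_{11}$, $h_{kl}=b_h^2g_{kl}$ and $B_1=w_h\sqrt{g_{11}}$. Using ${\rm tr}(h^{-1}\dot h)=0$ in \eqref{master}, we obtain
\begin{equation}
\begin{split}
\cD_S=\frac{s}{4\pi}\bigg[&\frac{2(d-2)}{d-1}\Big(\frac{(d-1)\Theta_{11}-\Theta}{d-2}+\frac{d}{dt}\ln\frac{a_h}{b_h}\Big)^2\\
&+\frac{Z_h}{a_h^2}\big(\dot w_h+w_h\Theta_{11}\big)^2+\cG_{IJ}\dot\varphi_h^I\dot\varphi_h^J+\frac{\dot\cE^2}{m_h^2}\bigg].
\end{split}
\label{scalar}
\end{equation}
The ten scalar coefficients are the entries of this quadratic form in $(\Theta,\Theta_{11},V_1,\cK)$. No perturbation equation remains to be solved.

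Three limits provide checks.
\begin{itemize}
\item In a conformal theory, take $\Theta_{11}=\Theta/(d-1)$ and $V_1=\cK=0$. Then $\dot u=0$ and the state is simply rescaled. Dimensionless horizon data stay fixed, and $\dot w_h=-w_h\Theta_{11}$. So $\cD_S=0$, and four coefficients vanish, leaving the expected ten.

\item As $\zeta\to0$, the first term gives the shear viscosity $s/4\pi$. The second gives $\sigma_\perp V_1^2$, as isotropy requires. The last two give the three bulk viscosities in terms of horizon data, which is the case solved in Ref.~\cite{DK}.

\item In the normal phase, $w_h=\zeta$ is pure gauge and must drop out. With $n_s=\cK=0$, one indeed finds $\dot w_h+w_h\Theta_{11}=\lambda V_1$. The scalar term reduces to the bulk viscosity formula of Ref.~\cite{EO}.
\end{itemize}

The scalar sector contains another model-independent relation. Choose
\[
\Theta=0,\qquad V_1=\frac{\zeta}{\lambda}\Theta_{11},\qquad \cK=\frac{n_sn_n\zeta^2}{\mu sT}\Theta_{11}.
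\]
Then $\dot u=\Omega_*\Theta_{11}$ and $\dot s=\dot n=\dot\zeta=0$, so all derivatives of horizon data drop out of \eqref{scalar}. Eliminating $Z_hw_h^2/a_h^2$ by \eqref{eta}--\eqref{sigma} gives
\begin{equation}
\frac{\cD_S}{\Theta_{11}^2}=\frac{d-1}{d-2}\,\frac{s}{2\pi}+\frac{4\pi}{s}\,\frac{\zeta^2}{\lambda^2}\big(\eta^{1212}\sigma_\perp-\nu^2\big).
\label{second}
\end{equation}

\section{Implications of the results}\label{sec:disc}

The relations \eqref{eta23}, \eqref{sumrule} and \eqref{second} involve only boundary quantities and do not depend on $K_1$, $K_2$ or $V$. The ratio $\eta^{1212}/s$ does depend on the model, but its deviation from $1/(4\pi)$ always has the same sign. We now discuss the size of this deviation and the behavior near the transition.

\subsection{Viscosity of flowing superfluids}

The inequality \eqref{main} holds for arbitrarily small superflow. It therefore includes states that satisfy the Landau stability criterion $\del_\zeta(n_s\zeta)|_{T,\mu}>0$ of Ref.~\cite{AGMS}, where we take $\mu,\zeta>0$.

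The deviation can be evaluated in closed form for Herzog's solution \cite{Herzog}. Take $d=4$, $K_1=K_2=1$ and $V=-4|\Psi|^2$, with unit AdS radius. We work to leading order in $1/q$, in the condensate and in $\zeta$. The geometry is the AdS--Schwarzschild brane, with $b=r$ and horizon at $r=1$, and $\psi\propto1/(1+r^2)$. Then $C_0=4$, $w=\zeta$, and
\[
j=j(\infty)\,\frac{r^2-1}{r^2+1},\qquad \frac{d\rho}{D}=\frac{dr}{r(r^4-1)} .
\]
Since $\int_1^\infty dr/[r(r^2+1)^2]=(2\ln2-1)/4$, Eq.~\eqref{ratio} gives
\begin{equation}
\frac{\eta^{1212}}{s}\simeq\frac1{4\pi}\Big[1-(2\ln2-1)\,\frac{n_s\zeta^2}{\mu\,sT}\Big].
\end{equation}

At low temperature the deviation can be large, under an additional hypothesis. In many models, the ground state at $\zeta=0$ is a domain wall between two AdS regions \cite{GN}. Its metric is
\[
d\rho^2+b^2(-c^2dt^2+d\vec x^{\,2}),
\]
where $c(\rho)$ rises from $c_{\rm IR}>0$ to $1$. Boosting it with velocity $v<c_{\rm IR}$ gives a flowing solution with $\zeta/\mu=v$, for which
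\[
\frac{f}{b^2}=\frac{c^2-v^2}{1-v^2},\qquad \frac{b^2}{a^2}=\frac{1-v^2/c^2}{1-v^2}.
\]
\emph{Suppose} that, as $T\to0$ at fixed $v$, the flowing branes converge to this wall at each fixed value of $b$. By Sec.~\ref{sec:mono}, $b_h^2/a_h^2$ is smaller than $b^2/a^2$ at every radius. Taking the limit and then moving to the infrared end of the wall gives
\begin{equation}
\limsup_{T\to0}\frac{\eta^{1212}}{s}\leq\frac{1}{4\pi}\,\frac{1-v^2/c_{\rm IR}^2}{1-v^2}.
\end{equation}
The right-hand side tends to zero as $v\to c_{\rm IR}$. If the hypothesis holds for all $v<c_{\rm IR}$, the ratio has no positive lower bound. We have not proved the hypothesis, nor the stability of these states. There is numerical evidence for such convergence in a type IIB model, for $v$ below about $0.374$ \cite{ABKP1,ABKP2}. That model also has a Chern--Simons term, which does not affect its backgrounds.

\subsection{Behavior near the phase transition}

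Reference~\cite{NO} concluded that the shear viscosity is not singular at the transition. With superflow, the answer depends on the component.

Consider the model without neutral scalars, at a continuous mean-field transition with $\mu,\zeta>0$. By this we mean that the hairy branch depends smoothly on $\psi_h^2$, and that $\psi_h^2=-C\Lambda_0+O(\Lambda_0^2)$ with $C>0$. Here $\Lambda_0(s,n,\zeta)$ is the lowest eigenvalue of the static equation for $\psi$ on the normal brane. Thus $\psi_h^2\propto T_c-T$.

Since $j=O(\psi_h^2)$, Eq.~\eqref{ratio} shows that $\eta^{1212}/s$ is continuous at $T_c$, with a kink.

There is also an axial shear viscosity $\eta_0$. It is defined by
\[
\cD_S=2\eta_0\,\Theta_{ij}\Theta^{ij}=\frac{2(d-1)}{d-2}\,\eta_0\,\Theta_{11}^2\qquad\text{at }\Theta=V_1=\cK=0,
\]
and it equals $s/4\pi$ at $\zeta=0$. The superflow enters the eigenvalue problem only through the positive potential $q^2K_2\zeta^2/b^2$, so $\del_\zeta\Lambda_0>0$. Hence $\del_\zeta\psi_h^2<0$ and $\del_\zeta n_s<0$ at the transition. There, \eqref{rates} and \eqref{udot} give
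\[
\dot n\to0,\qquad \dot\zeta\to-\frac{sT+\mu n}{\chi_u}\,\zeta\,\Theta_{11},\qquad \chi_u\to sT+\mu n-\mu\zeta\,\del_\zeta n_s>0 .
\]
Keeping only the term $2K_2\dot\psi_h^2$ of \eqref{scalar}, we find
\begin{equation}
\eta_0\geq\frac{s}{4\pi}\,\frac{(d-2)K_2(0)}{4(d-1)}\Big[\frac{(sT+\mu n)\,\zeta\,\del_\zeta\psi_h^2}{\chi_u}\Big]^2\,\frac{1+o(1)}{\psi_h^2}.
\end{equation}
All other terms are $O(\psi_h^{-2})$, so $\eta_0$ diverges as $(T_c-T)^{-1}$. An axial strain changes $\zeta$, and with it the distance to the transition. It therefore drives the slowly relaxing amplitude of the condensate. At $\zeta=0$, such a divergence occurs only in the bulk viscosities \cite{DK}.

This divergence needs a qualification. At fixed $\zeta\neq0$, the Landau criterion fails before the transition is reached, because $n_s$ vanishes there while $\del_\zeta n_s$ does not. The divergence thus lies on a part of the homogeneous branch that is unstable to inhomogeneous perturbations. Stable states near the critical point at $\zeta=0$ have $\zeta^2=O(\psi_h^2)$. For them the singular term, of order $\zeta^4/\psi_h^2$, tends to zero, and the conclusion of Ref.~\cite{NO} continues to hold.

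\appendix

\section{Equations of motion}

\subsection{The background}\label{app:bg}

Write $\ell_f=(\ln\sqrt f)'$, $\ell_a=(\ln a)'$, $\ell_b=(\ln b)'$ and $\ell=\ell_f+\ell_a+(d-2)\ell_b$. Up to a total derivative, \eqref{L} reduces to
\begin{equation}
\begin{split}
L=D\Big[&\ell^2-\ell_f^2-\ell_a^2-(d-2)\ell_b^2+\frac{f\Omega'^2}{2a^2}
+\frac Z2\Big(\frac{\Phi'^2}{f}-\frac{(w'+\Phi\Omega')^2}{a^2}\Big)\\
&+\frac{m^2}{2}\Big(\frac{\Phi^2}{f}-\frac{w^2}{a^2}\Big)-\frac12\cG_{IJ}\varphi'^I\varphi'^J-U\Big].
\end{split}
\end{equation}
Varying $w$ and $\Phi$ gives \eqref{maxwell}. Varying $\Omega$ shows that $Df\Omega'/a^2-j\Phi$ is constant. It vanishes at the horizon, which gives \eqref{Om}.

The equations for $b$, $a$ and $f$ can then be written as
\begin{align}
[2D(\ell-\ell_b)]'&=L,\\
[2D(\ell-\ell_a)]'&=L-j\Phi\Omega'+j(w'+\Phi\Omega')+j'w=L+(jw)',\\
[2D(\ell-\ell_f)]'&=L+j\Phi\Omega'-Q\Phi'-\Phi(Q'+j\Omega')=L-(Q\Phi)'.
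\end{align}
Subtract the second and the third from the first, and integrate from the horizon. There $D\ell_a$, $D\ell_b$, $jw$ and $Q\Phi$ vanish, while $2D\ell_f\to2\kappa\sqrt h=C_0$. This gives \eqref{aniso} and \eqref{red}.

Finally, differentiating \eqref{Om} and using the other equations gives
\begin{align}
(D\Omega')'&=-(jw+C_0+Q\Phi)\,\Omega'+\frac{Dm^2w\Phi}{f}+\frac{a^2jQ}{DZ},\\
(Qw)'&=-(jw+Q\Phi)\,\Omega'+\frac{Dm^2w\Phi}{f}+\frac{a^2jQ}{DZ}.
\end{align}
Their difference is $(Qw-D\Omega')'=C_0\Omega'$, which integrates to \eqref{key}.

\subsection{The quadratic form for the vector perturbations}\label{app:pert}

The perturbations \eqref{KK} are odd under $x_2\to-x_2$, and they decouple from the other homogeneous perturbations. Let $\cF=d\cA$. The field strength becomes $H+\chi\cF+d\chi\wedge(dx_2+\cA)$. Kaluza--Klein reduction on $x_2$ then gives
\begin{equation}
L^{(2)}=-D\Big[\frac{b^2}{4}\cF_{MN}\cF^{MN}+\frac Z2\chi H^{MN}\cF_{MN}+\frac{Z(\del\chi)^2+m^2\chi^2}{2b^2}\Big].
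\end{equation}
In the gauge $\cA_\rho=0$, with $\alpha,\beta\in\{t,1\}$, the radial momenta are, up to a sign,
\begin{equation}
\Pi^\alpha=Dg^{\alpha\beta}\big(b^2\cA_\beta'+Z\chi B_\beta'\big),\qquad P=\frac{DZ\chi'}{b^2}.
\end{equation}
The $\cA_\rho$ equation is $\del_t\Pi^t=0$, so $\Pi^t=0$ for $\omega\neq0$. With $\Pi:=\Pi^1$, this means
\begin{equation}
b^2\cA_\alpha'=\frac{g_{\alpha1}}{D}\,\Pi-Z\chi B_\alpha' .
\label{constraint}
\end{equation}
The equations for $\cA_1$ and $\chi$ are
\[
\Pi'=-\frac{\omega^2Db^2}{fa^2}\cA_1,\qquad
P'=\frac{D}{b^2}\big(m^2+\omega^2Zg^{tt}\big)\chi+DZg^{\alpha\beta}B'_\alpha\cA'_\beta .
\]
Substituting \eqref{constraint} and $D^2Z^2g^{\alpha\beta}B_\alpha'B_\beta'=a^2j^2-fQ^2$ gives \eqref{system}. Only $\cA_t'$ appears, so a residual gauge transformation sets $\cA_t(\infty)=0$. On shell, $\int L^{(2)}d\rho$ reduces to the boundary term $-\frac12(\cA_1\Pi+\chi P)$. This relates the conserved flux to ${\rm Im}\,G_R$, as used in Sec.~\ref{sec:kubo}.

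The perturbation \eqref{S2} solves the linearized equations because it is generated by a diffeomorphism. We check that it also satisfies \eqref{constraint} with $\Pi=0$. Put $\tilde\Omega=\Omega+\Omega_*$. From \eqref{fluxes}, \eqref{red} and \eqref{key},
\[
b^2\cA_t'+Z\chi B_t'=\frac fD\big(C_0\tilde\Omega+D\Omega'-Qw\big)=0 .
\]
Next use $\cA_1=a^2/b^2-\Omega\cA_t$ and $B_1'=a^2j/(DZ)+\Omega\Phi'$. Together with \eqref{Om} and \eqref{aniso}, they give
\[
b^2\cA_1'+Z\chi B_1'=\frac{a^2j}{D}\big(\chi-w-\tilde\Omega\Phi\big)-\Omega\big(b^2\cA_t'+Z\chi B_t'\big)=0 .
\]

\end{document}
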